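\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}

\newcommand{\bB}{\mathbb B}\newcommand{\bC}{\mathbb C}
\newcommand{\bG}{\mathbb G}\newcommand{\bH}{\mathbb H}
\newcommand{\bN}{\mathbb N}\newcommand{\bZ}{\mathbb Z}
\newcommand{\cA}{\mathcal A}\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}\newcommand{\cO}{\mathcal O}
\newcommand{\gm}{\mathfrak m}
\newcommand{\eps}{\varepsilon}
\newcommand{\dbar}{\overline\partial}
\newcommand{\ddbar}{i\partial\overline\partial}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Jac}{\operatorname{Jac}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\loc}{\mathrm{loc}}
\renewcommand{\Re}{\operatorname{Re}}
\newenvironment{claim}[1]
 {\par\medskip\noindent\textbf{#1.}\ \itshape\ignorespaces}{\par\medskip}
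\newenvironment{rem}[1]
 {\par\medskip\noindent\textbf{#1.}\ \ignorespaces}{\par\medskip}
\newcommand{\subsec}[1]{\par\medskip\noindent\textbf{#1}\par\nobreak\smallskip}

\title{Holomorphic Bergman bundles on compact complex manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that every compact complex manifold $X$ carries very ample Hilbert
bundles that are locally trivial in the holomorphic category and have bounded,
Nakano positive curvature. They are direct images of weighted Bergman sheaves
under ramified coverings of $X$ by the unit ball, whose existence we prove.
The curvature can be prescribed: for every real $(1,1)$-form $\alpha$, it can
be made equal to $k\alpha\otimes\Id$ up to an error $O(k^{2/3})$, and up to a
bounded error if $\alpha$ is closed. Both orders of magnitude are optimal.

\medskip\noindent
{\sc MSC Classification 2020.} 32L05, 32L20, 32H02, 32J25
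\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Introduction}

A compact complex manifold that carries a positively curved holomorphic vector
bundle of finite rank is projective, by Kodaira's theorem [Kod54] applied to the
determinant. Demailly [Dem20, Theorem~0.1] found that a form of positivity
survives on every compact complex manifold if the rank is allowed to be
infinite. His Bergman bundles are acyclic, have many sections, and are Nakano
positive. They are however not holomorphic bundles in the usual sense. Their
local trivializations are only real analytic, their connection and curvature are
unbounded operators, and the map to a Grassmannian that they define is not
continuous [Dem20, Remarks~2.7 and~3.2]. We show here that all these defects
can be removed.

Throughout, $X$ is a connected compact complex manifold of dimension $n\ge1$,
with a hermitian metric $\omega$. A \emph{holomorphic Hilbert bundle} is a
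locally trivial bundle with fiber $\ell^2$ whose transition maps are
holomorphic, with values in $\mathrm{GL}(\ell^2)$ with its norm topology.
Hermitian metrics are coercive and smooth in the norm topology. If $R$ is a
$2$-form with values in $\operatorname{End}E$, then $\|R\|$ is the supremum of
the operator norms of $R(v,w)$ over orthonormal pairs of real tangent vectors.

\begin{claim}{0.1. Theorem}
On every compact hermitian manifold $(X,\omega)$ there are hermitian holomorphic
Hilbert bundles $(E_k,h_k)$, $k\in[1,+\infty[$, with the following properties.
\begin{itemize}
\item[\rm(a)] For every coherent sheaf $\cF$, we have
$H^q(X,\cO(E_k)\otimes_\cO\cF)=0$ for all $q\ge1$ and $k\ge k_0(\cF)$.
\item[\rm(b)] The space $\bH_k=H^0(X,E_k)$ is a weighted Bergman space of the
unit ball of $\bC^n$. For $k$ large, $x\mapsto\{u\in\bH_k\,;\,u(x)=0\}$ is a
holomorphic embedding of $X$ into the Banach manifold of closed subspaces of
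$\bH_k$, and $E_k$ is the pull-back of the universal quotient bundle.
\item[\rm(c)] There is a constant $C$ such that
\[
\|i\Theta_{E_k,h_k}-k\omega\otimes\Id\|\le Ck^{2/3}.
\]
If $\omega$ is K\"ahler, the right hand side can be replaced by $C$.
In particular, the curvature of $E_k$ is bounded, and it is uniformly Nakano
positive for $k$ large.
\end{itemize}
\end{claim}

In [Dem20] a single sheaf gives vanishing for all $\cF$, whereas in (a) the index
$k$ depends on~$\cF$. This is forced by local triviality: on a projective
manifold, no holomorphic Hilbert bundle has the stronger property. It can be
recovered with Fr\'echet fibers, see Remark~4.4.

The estimates in (c) are the best possible. For a smooth real $(1,1)$-form
$\alpha$ on $X$, put
\[
\Delta(\alpha)=\inf_{(E,h)}\|i\Theta_{E,h}-\alpha\otimes\Id\|,
\]
where $(E,h)$ runs over all hermitian holomorphic Hilbert bundles on $X$.

\begin{claim}{0.2. Theorem}
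Let $\alpha$ be a smooth real $(1,1)$-form on $X$, and let $k\to+\infty$
through real values.
\begin{itemize}
\item[\rm(a)] If $d\alpha\neq0$, then
$C^{-1}k^{2/3}\le\Delta(k\alpha)\le Ck^{2/3}$ for $k$ large.
\item[\rm(b)] If $d\alpha=0$ and $\alpha$ has a nonzero period on $\pi_2(X)$,
then $0<\limsup\Delta(k\alpha)<+\infty$.
\item[\rm(c)] If $d\alpha=0$ and all periods of $\alpha$ on $\pi_2(X)$ vanish,
then $\Delta(k\alpha)=0$ for all $k$.
\end{itemize}
\end{claim}

Thus a hermitian metric $\omega$ is K\"ahler if and only if $\Delta(k\omega)$ is
bounded, and if and only if $\Delta(k\omega)=o(k^{2/3})$. The bundles come from
the following covering theorem, in which the unit ball $\bB\subset\bC^n$ is
equipped with its invariant metric.

\begin{claim}{0.3. Theorem}
There are constants $c,C,\eps_0>0$ such that, for each $\eps\in{}]0,\eps_0]$,
there is a surjective holomorphic map $f:\bB\to X$ with $|df|\le C\eps$ and the
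following property. If $V_x$ is the coordinate ball of center $x\in X$ and radius
$c\eps$ {\rm(}for a fixed finite atlas{\rm)}, then every connected component of
$f^{-1}(V_x)$ has diameter at most $C$ and is mapped properly onto $V_x$, with
degree at most $C$.
\end{claim}

To obtain $f$, we start from a map $F:\bB\to\bC^n$ with discrete fibers and
periodic differential, and we develop $\eps F$ into $X$ along the rays of $\bB$.
Since the ball is negatively curved, the errors do not accumulate, and a fixed
point argument makes the developed map holomorphic. The bundle $E_k$ is the
$L^2$ direct image of $\cO_\bB$ for a weight whose curvature is close to
$kf^*\omega$. Such a weight exists as soon as $k\eps^3$ is bounded, while the
ramification contributes $O(\eps^{-2})$ to the curvature. This explains the
exponent $2/3$.

Direct images under infinite \emph{unramified} coverings are a familiar source
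of Banach bundles, see e.g.\ [Bru05]. Part (c) of Theorem~0.2 is of this kind. It
is a reformulation of a device of Gromov [Gro91], and is included only to
complete the list; see also [LiM26] for projectively flat Hilbert bundles on
curves. Such constructions give no positivity on a simply connected nonprojective
manifold. Positivity of bundles of Bergman spaces goes back to Berndtsson
[Ber09], and was extended to varying domains by Wang [Wan17]. Forn{\ae}ss and Stout
[FoS82] proved that every connected complex manifold is the image of a ball under
a locally biholomorphic map, but their maps lack the local properness that is
essential here. We do not treat the invariance of plurigenera for K\"ahler
families, which motivated [Dem20]; a proof by other methods has been announced
in [LPWZ26].

Section 1 contains the linear estimates. Theorem~0.3 is proved in Section~2,
the curvature statements in Section~3, and parts (a) and (b) of Theorem~0.1 in
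Section~4. The letter $C$ denotes constants that may change from line to line.

\section{Bounded solutions of $d$ and $\dbar$ on the ball}

Put $\delta(z)=1-|z|^2$, $D_r=\{z\in\bC^n\,;\,|z|<r\}$ and
$\bG=\operatorname{Aut}(\bB)$. The invariant metric $\beta=-\ddbar\log\delta$ is
given by $|v|_z^2=\delta^{-1}|v|^2+\delta^{-2}|\langle v,z\rangle|^2$.
For a form $u$ on $\bB$ and $s\ge0$, we use the invariant H\"older norms
\[
|u|_s(p)=\sup_{g\in\bG,\ g(0)=p}\|g^*u\|_{C^s(D_{1/2})},\qquad
\|u\|_s=\sup_{p\in\bB}|u|_s(p).
\]
When $g(0)=p$, the functions $(\delta\circ g/\delta(p))^{\pm1}$ are bounded with
all their derivatives on each $D_r$, $r<1$, uniformly in $g$. Changing the radius
$1/2$ therefore gives equivalent global norms, even after multiplication by a
power of~$\delta$.

Let $m_t(z)=tz$, $0<t\le1$. For a form $u$ of degree $l$, we have
\begin{equation}\tag{1.1}
|m_t^*u|_s(p)\le C\,t^l\Big(\frac{\delta(p)}{\delta(tp)}\Big)^{l/2}|u|_s(tp).
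\end{equation}
Indeed, the formula for $\beta$ shows that $dm_t$ has norm at most
$t(\delta(z)/\delta(tz))^{1/2}$ at $z$. If $g(0)=p$ and $g'(0)=tp$, then
$g'^{-1}m_tg$ maps each $D_r$ into itself by the Schwarz lemma. Its differential
is bounded on $D_{3/4}$ by $Ct(\delta(p)/\delta(tp))^{1/2}$, and Cauchy's
inequalities give the same bound on $D_{1/2}$ for the higher derivatives.

Let $R$ be the real Euler vector field, and let
$Hu=\int_0^1m_t^*(\iota_Ru)\,dt/t$ be the radial homotopy operator, so that
$u=dHu+Hdu$ in positive degree. By Cauchy's inequalities,
$|\iota_Ru|_s\le C\delta^{-1}|u|_s$. Since
$\int_0^1\delta(tp)^{-3/2}dt\le C\delta(p)^{-1/2}$, inequality (1.1) gives
\begin{equation}\tag{1.2}
|Hu|_s(p)\le C\sup_{0\le t\le1}|u|_s(tp)\qquad\text{if }\deg u\ge2.
\end{equation}
The same bound holds for the pointwise norms. We need an analogue for $\dbar$.
Estimates of this type are classical on the ball, but we give a proof in the
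exact norms that we use. The first step is Agmon's method of exponential weights.

\begin{claim}{1.3. Lemma}
There are $a>0$ and a linear operator $K$, defined on $\dbar$-closed
$(0,q)$-forms $\eta$ with $q\ge1$ and $|\eta|=O(\delta^{-a})$, such that
$\dbar K\eta=\eta$ and, for every $s>0$, $s\notin\bN$,
\[
\sup\delta^a|K\eta|_{s+1}\le C_s\sup\delta^a|\eta|_s.
\]
\end{claim}

\begin{proof}
Choose $A$ such that $\int_\bB e^{-2A\operatorname{dist}(0,\cdot)}\beta^n<\infty$.
In this proof, $\|\cdot\|$ is the $L^2$ norm for the measure $\delta^{2a}\beta^n$.
Put $\cD=\dbar+\dbar^*$ and $\Box=\cD^2$. As $\beta$ is complete, the
Bochner--Kodaira inequality gives $\|\cD u\|^2\ge(2a-n-1)\|u\|^2$ for
$(0,q)$-forms, $q\ge1$. For $a$ large, $\Box$ is thus invertible in these
degrees, and we set $K=\dbar^*\Box^{-1}$.

Let $\eta\in L^2$, $u=\Box^{-1}\eta$, and let $\tau$ be a bounded Lipschitz
function with $|d\tau|\le A$. Then
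\[
\Re\langle e^\tau\eta,e^\tau u\rangle
=\|\cD(e^\tau u)\|^2-\|[\cD,\tau]e^\tau u\|^2 .
\]
The last term is at most $CA^2\|e^\tau u\|^2$. If $a$ is large enough, it is
absorbed by the preceding one, and we get $\|e^\tau K\eta\|\le C\|e^\tau\eta\|$.
By truncation, this also holds for $\tau=-A\operatorname{dist}(p,\cdot)$,
uniformly in $p$. Hence $K$ extends to the corresponding weighted $L^2$ space,
which does not depend on $p$ and contains all forms that are $O(\delta^{-a})$.
Using cut-off functions with bounded gradient, we see that the identities
$\dbar K\eta=\eta$ (for closed $\eta$) and $\dbar^*K\eta=0$ persist. Moreover
\[
\delta(p)^a\|g^*K\eta\|_{L^2(D_{3/4})}\le C\sup\delta^a|\eta|
\qquad\text{if }g(0)=p.
\]
The pull-backs by $g$ of the elliptic system $\dbar+\dbar^*$ have uniformly smooth
coefficients on $D_{3/4}$, so the interior Schauder estimates conclude the proof.
\end{proof}

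\begin{claim}{1.4. Proposition}
There is a linear operator $S$, defined on bounded $\dbar$-closed
$(0,q)$-forms of finite H\"older norm, $q\ge1$, such that $\dbar S\eta=\eta$ and,
for every $s>0$, $s\notin\bN$,
\[
\|dS\eta\|_s\le C_s\|\eta\|_s,\qquad\text{and}\qquad
\|S\eta\|_{s+1}\le C_s\|\eta\|_s\quad\text{if }q\ge2 .
\]
If $\|\eta_\nu\|_s$ is bounded and $\eta_\nu\to0$ in $C^s_\loc$, then
$S\eta_\nu\to0$ in $C^{s+1}_\loc$.
\end{claim}

\begin{proof}
Assume $\|\eta\|_s\le1$. Let $B_j=(1+2^{-j})\bB$, $j\ge0$. We transport $\delta$,
the norms and the operator $K$ to $B_j$ by homothety, and denote them by
$\delta_j$, $|\cdot|^{(j)}_s$ and $K_j$. On $\bB$, the function $\delta_j$ is
comparable to $\delta+2^{-j}$.

Let $\chi_j=\chi(2^j\delta)$, where $\chi$ is smooth, $\chi=0$ on $]-\infty,1]$
and $\chi=1$ on $[2,+\infty[$. Note that $\chi_0=0$. The forms
$\dbar\chi_j\wedge\eta$ and $(\chi_{j+1}-\chi_j)\eta$ are supported in the shell
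$2^{-j-1}\le\delta\le2^{1-j}$. There the metrics and H\"older norms of $\bB$,
$B_j$ and $B_{j+1}$ are uniformly equivalent, and $2^j\delta_j$ is comparable
to~$1$. By Lemma~1.3, the form $\rho_j=K_j(\dbar\chi_j\wedge\eta)$ satisfies
$|\rho_j|^{(j)}_s\le C(2^j\delta_j)^{-a}$. The form
\[
\eta_j=(\chi_{j+1}-\chi_j)\eta-\rho_{j+1}+\rho_j
\]
is $\dbar$-closed on $B_{j+1}$. By (1.1) and the inequality
$\delta_{j+1}\le\delta_j$, we have
$|\eta_j|_s^{(j+1)}\le C(2^j\delta_{j+1})^{-a}$. Also
$\sum_{j<N}\eta_j=\chi_N\eta-\rho_N$ tends to $\eta$ locally uniformly on $\bB$.

Put $\sigma_j=K_{j+1}\eta_j$, so that
$|\sigma_j|^{(j+1)}_{s+1}\le C(2^j\delta_{j+1})^{-a}$. We restrict $\sigma_j$ and
$d\sigma_j$ to $\bB$ and apply (1.1). With $x=2^j\delta$, this gives
\[
|\sigma_j|_{s+1}\le C\min(x^{(q-1)/2},x^{-a}),\qquad
|d\sigma_j|_s\le C\min(x^{q/2},x^{-a}).
\]
Thus $S\eta=\sum_j\sigma_j$ converges in $C^{s+1}_\loc$, uniformly with respect to
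$\eta$, and the estimates follow by summing geometric series. Each $\sigma_j$
depends continuously on the restriction of $\eta$ to a compact set, which gives
the last assertion.
\end{proof}

\begin{claim}{1.5. Corollary}
Let $\gamma$ be a real $(1,1)$-form on $\bB$ with $\|\gamma\|_s<\infty$ for
all~$s$. There is a smooth real function $\varphi$ such that
$\|\gamma-\ddbar\varphi\|_{1/2}\le C\|d\gamma\|_{1/2}$.
\end{claim}

\begin{proof}
Write $H\gamma=u+\overline u$ with $u$ of type $(0,1)$. From
$\gamma=dH\gamma+Hd\gamma$ we get $\dbar u=-(Hd\gamma)^{0,2}$. Hence
$\sigma=S\dbar u$ satisfies $\|\sigma\|_{3/2}\le C\|d\gamma\|_{1/2}$. Put
$v=S(u-\sigma)$ and $\varphi=2\operatorname{Im}v$. Then
$\gamma-\ddbar\varphi=(Hd\gamma)^{1,1}+\partial\sigma+\dbar\overline\sigma$.
\end{proof}

\section{Ramified coverings by the unit ball}

\subsec{2.A. The model case $X=\bC^n$}

We use the following theorem of Kazhdan [Kaz77], see also [Shi79]. For every
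$n\ge1$, there is a torsion free cocompact arithmetic lattice $\Gamma\subset\bG$
such that $\Gamma\backslash\bB$ has nonzero first Betti number, and hence a nonzero
holomorphic $1$-form. By Borel [Bor66], the commensurator of $\Gamma$ is dense
in $\bG$. Translating forms by the commensurator is a standard device, cf.\
[Clo92]. The codimension count below is a special case of a result of Tougeron
[Tou72].

\begin{claim}{2.1. Lemma}
There is a holomorphic map $F:\bB\to\bC^n$ with discrete fibers, such that
$F(0)=0$ and $dF$ is invariant under a cocompact lattice $\Gamma'\subset\bG$.
\end{claim}

\begin{proof}
Let $W$ be the space of functions $u\in\cO(\bB)$ such that $du$ is invariant under
some finite index subgroup of $\Gamma$. It contains the constants and a
nonconstant function, and it is stable under the commensurator. Its closure
$\overline W$ is therefore stable under $\bG$. It follows that $\overline W$
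contains the homogeneous components of its elements, and is stable under
$\mathrm U(n)$ and under the vector fields $\partial/\partial z_j$ and
$z_j\sum_lz_l\,\partial/\partial z_l$, which belong to the complex span of the Lie
algebra. So $\overline W$ contains a nonzero linear form, then all linear forms,
then all polynomials.

Put $m=(n+1)^n$. By the above, $W$ generates the $m$-jets of functions at every
point. Finitely many elements of $W$ suffice to do this on a compact
fundamental set of $\Gamma$. Choose a normal subgroup $\Gamma'$ of finite index
that preserves their differentials. The space $W'$ of all $u\in\cO(\bB)$ with $du$
invariant under $\Gamma'$ is finite dimensional and stable under $\Gamma$. Hence
it generates $m$-jets everywhere.

In the vector space of $m$-jets of germs $\phi:(\bC^n,0)\to(\bC^n,0)$, consider
the algebraic cone $Z$ defined by $\dim\cO_0/((\phi)+\gm^{m+1})>m$. If the jet of
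$\phi$ is not in $Z$, then $\gm^l\subset(\phi)+\gm^{l+1}$ for some $l\le m$, and
$0$ is an isolated zero of $\phi$ by Nakayama's lemma. The maps
$(P(z_1),\dots,P(z_n))$, where $P$ is a polynomial with $P(0)=0$ and
$\deg P\le n+1$, form a linear space of dimension $n+1$. Its nonzero elements have
multiplicity at most $m$, so it meets $Z$ only at $0$. Hence
$\operatorname{codim}Z\ge n+1$.

The pairs $(p,F)\in\bB\times(W')^n$ such that the jet of $F(p+\cdot)-F(p)$ lies in
$Z$ thus form an analytic set of codimension at least $n+1$. Its projection to
$(W')^n$ has measure zero. Take $F$ outside this projection and subtract $F(0)$.
\end{proof}

We fix such a map $F$. By periodicity, all the norms $\|dF\|_s$ are finite.

\subsec{2.B. Holomorphic development into $X$}

Let $\pi:P\to X$ be the bundle of unitary frames of $(T_X,\omega)$. Let $\theta$ be
its tautological $\bC^n$-valued $1$-form, and $\varpi$ the Chern connection form.
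The form $\kappa=(\theta,\varpi)$, with values in $\bC^n\oplus\mathfrak u(n)$,
trivializes the tangent bundle of the compact manifold $P$. We can write
\[
d\kappa=Q(\kappa,\kappa),\qquad d\theta=\vartheta\wedge\theta,
\]
where $Q$ is a smooth function on $P$ with values in real bilinear maps, and
$\vartheta$ is a matrix of smooth complex $1$-forms. The second equation holds
because the complex structure of $X$ is integrable: the torsion has no
$(0,2)$-component. We identify $\bC^n$ with $\bC^n\oplus0$.

\begin{claim}{2.2. Proposition}
For $\eps>0$ small enough, there is a map $\Phi:\bB\to P$ such that
$f=\pi\circ\Phi$ is holomorphic and
$\|\Phi^*\kappa-\eps\,dF\|_{5/2}\le C\eps^2$.
\end{claim}

\begin{proof}
Let $\cK$ be the set of maps $G:\bB\to\bC^n$ of class $C^{7/2}$ such that $G(0)=0$
and $\|dG-\eps\,dF\|_{5/2}\le\eps$. It is convex, and compact in $C^3_\loc$.

\smallskip\noindent\emph{First step: development along rays.}
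Fix $u_0\in P$. For $G\in\cK$ and $z\in\bB$, solve
\[
\kappa(y'(t))=\frac d{dt}G(tz),\qquad y(0)=u_0,\qquad 0\le t\le1,
\]
and put $\Phi(z)=y(1)$. Then $y(t)=\Phi(tz)$. The map $\Phi$ is of class $C^2$, and
it depends continuously on $G$ in $C^1_\loc$. The error form
$\xi=\Phi^*\kappa-dG$ vanishes at $0$ and satisfies $\iota_R\xi=0$. Hence
$\xi=Hd\xi$, that is,
\begin{equation}\tag{2.3}
\xi=H\big[(Q\circ\Phi)(dG+\xi,dG+\xi)\big].
\end{equation}
By (1.2), the continuous function $m(r)=\sup_{|z|\le r}|\xi(z)|$ satisfies
$m(r)\le C(\eps+m(r))^2$. As $m(0)=0$, we get $\|\xi\|_0\le C\eps^2$ for $\eps$
small.

Suppose that $\|Q\circ\Phi\|_s\le C$ for some $s\le5/2$, and keep $\Phi$ fixed.
By (1.2), the right hand side of (2.3) is then a contraction of the ball of radius
$\eps$ for the norm $\|\cdot\|_s$, and also for $\|\cdot\|_0$. Its fixed point is
thus $\xi$, and $\|\xi\|_s\le C\eps^2$. On the other hand, since $\kappa$ is a
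parallelism, a bound $\|\Phi^*\kappa\|_j\le C\eps$ with $j\in\bN$ implies
$\|Q\circ\Phi\|_{j+1}\le C$. Applying these two facts in turn, for $s=1,2,5/2$, we
obtain
\begin{equation}\tag{2.4}
\|\xi\|_{5/2}\le C\eps^2\qquad\text{uniformly for }G\in\cK .
\end{equation}

\smallskip\noindent\emph{Second step: a fixed point.}
Let $b$ be the $(0,1)$-part of the $\bC^n$-component of $\xi$. The form
$b-S\dbar b$ is $\dbar$-closed. Define
\[
G'=\eps F-S(b-S\dbar b)+\text{const},\qquad G'(0)=0 .
\]
By (2.4) and Proposition~1.4, $\|dG'-\eps\,dF\|_{5/2}\le C\eps^2$. So $G'\in\cK$
for $\eps$ small. If $G_\nu\to G$ in $\cK$, then $b_\nu\to b$ locally uniformly,
hence in $C^{3/2}_\loc$ by (2.4). Proposition~1.4 shows that $G'_\nu\to G'$
locally uniformly, hence in $\cK$ by compactness. By the Schauder--Tychonoff
theorem, there is $G\in\cK$ with $G'=G$. The corresponding map $\Phi$ satisfies the
required estimate.

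\smallskip\noindent\emph{Third step: holomorphy.}
We argue as in Kuranishi's deformation theory. The form
$\eta=(\Phi^*\theta)^{0,1}=\dbar G+b$ vanishes if and only if $f$ is holomorphic.
We have $\dbar\eta=\dbar b$, and the equation $G'=G$ gives $\eta=S\dbar\eta$. The
$(0,2)$-part of the pull-back of $d\theta=\vartheta\wedge\theta$ reads
$\dbar\eta=(\Phi^*\vartheta)^{0,1}\wedge\eta$. Since
$\|\Phi^*\vartheta\|_{1/2}\le C\eps$, Proposition~1.4 for $q=2$ yields
\[
\|\eta\|_{3/2}\le C\|\dbar\eta\|_{1/2}\le C\eps\|\eta\|_{3/2}.
\]
These norms are finite, so $\eta=0$ for $\eps$ small.
\end{proof}

\subsec{2.C. Local structure of the covering}

By translating the charts of a finite atlas, we get coordinates $\zeta_x$ centered
at each $x\in X$, defined on balls of a fixed radius and with uniformly bounded
transition maps. For $g\in\bG$ and $x=f(g(0))$, put
\[
\phi_g=\eps^{-1}\zeta_x\circ f\circ g:D_{3/4}\to\bC^n .
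\]
Over the chart we have $d\zeta_x=A\theta$, where the matrix function $A$ on $P$ is
bounded, together with its inverse and its derivatives. The set $\Phi(g(D_{3/4}))$
has diameter $O(\eps)$. By Proposition~2.2, $\phi_g$ therefore lies within uniform
distance $C\eps$ of the set
\[
\cM=\big\{A_0\big(F\circ g-F(g(0))\big)\,;\ g\in\bG,\
\|A_0^{\pm1}\|\le C_0\big\}.
\]
This set is compact in $\cO(\bB,\bC^n)$, because $\Gamma'\backslash\bG$ is compact,
and its elements have discrete fibers. Cauchy's inequalities also give
\begin{equation}\tag{2.5}
\|f^*u\|_s\le C(u,s)\,\eps^l\qquad
\text{for every smooth $l$-form $u$ on $X$.}
\end{equation}
We denote the Lebesgue measure by $d\lambda$.

\begin{claim}{2.6. Lemma}
There is $c_0>0$ such that for each $c\in{}]0,c_0]$ one can find $\tau>0$,
$c'\in{}]0,c[$ and $N$ with the following property. Let $\phi:D_{3/4}\to\bC^n$ be
holomorphic, with $\phi(0)=0$, and within distance $\tau$ of $\cM$. Let $U$ be the
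component of $\phi^{-1}(D_c)$ containing $0$.
\begin{itemize}
\item[\rm(a)] We have $U\subset D_{1/4}$, and $\phi:U\to D_c$ is proper and
surjective, of degree $\mu\le N$.
\item[\rm(b)] There are polynomials $b_1,\dots,b_\mu$, bounded by $N$ on $\bB$,
such that for every open set $W\subset D_{c'}$, every $u\in\cO(U\cap\phi^{-1}(W))$
can be written uniquely as $u=\sum_i(u_i\circ\phi)\,b_i$ with $u_i\in\cO(W)$, and
\[
\sum_i\int_W|u_i|^2d\lambda\le N\int_{U\cap\phi^{-1}(W)}|u|^2d\lambda .
\]
\end{itemize}
\end{claim}

\begin{proof}
Each element of $\cM$ is zero free on some sphere $|z|=r<1/4$. By compactness,
there is $c_0>0$ such that every $\phi$ close enough to $\cM$ satisfies
$|\phi|>c_0$ on one of these spheres. Then $U\subset D_{1/4}$, and $\phi:U\to D_c$ is
proper, hence finite and surjective. At regular values $y$, put
\[
\Tr(u)(y)=\sum_{z\in U,\ \phi(z)=y}\frac{u(z)}{\Jac\phi(z)} .
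\]
The Cauchy--Schwarz inequality and a change of variables give
\begin{equation}\tag{2.7}
\int_W|\Tr(u)|^2d\lambda\le\mu\int_{U\cap\phi^{-1}(W)}|u|^2d\lambda .
\end{equation}
In particular $\Tr(u)$ extends holomorphically across the critical values. Its
value at $0$ is the sum of the Grothendieck residues of $u\,dz/\phi_1\cdots\phi_n$
at the zeros of $\phi$ in $U$ [GrH78, Ch.~5].

Let $M$ be the matrix $(\Tr(b_ib_j))$. We claim that for $\tau$ small, the $b_i$
can be chosen so that $\mu$, $\sup_\bB|b_i|$ and $\|M(0)^{-1}\|$ are uniformly
bounded. Otherwise there is a sequence $\phi_\nu\to\phi\in\cM$ such that no choice
bounds these quantities by~$\nu$. Take disjoint small balls around the finitely
many zeros of $\phi$ in $\overline D_{1/4}$, on which $|\phi|<c/2$. For $\nu$ large,
they contain all zeros of $\phi_\nu$ in $U_\nu$, and each ball is either contained
in $U_\nu$ or disjoint from it. After extracting a subsequence, the set $Y$ of
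centers of the balls contained in $U_\nu$ does not depend on $\nu$. Then $\mu_\nu$
is the dimension of the algebra $\bigoplus_{z\in Y}\cO_z/(\phi)$. Choose
polynomials $b_i$ that form a basis of this algebra. The matrices $M_\nu(0)$
converge to the matrix of its residue pairing, which is invertible by the local
duality theorem [GrH78, Ch.~5]. This contradiction proves the claim.

By (2.7), $M$ is bounded in $L^2(D_c)$. So $M^{-1}$ is uniformly bounded on a fixed
smaller ball $D_{c'}$. At a regular value $y\in D_{c'}$ with preimages
$z_1,\dots,z_\mu$, we have $M=B\operatorname{diag}(1/\Jac\phi(z_l))\,{}^tB$, where
$B=(b_i(z_l))$. Thus $B$ is invertible, and the unique solution of
$u=\sum(u_i\circ\phi)b_i$ is $u_i=\sum_j(M^{-1})_{ij}\Tr(ub_j)$. The estimate
follows from (2.7).
\end{proof}

\begin{proof}[Proof of Theorem 0.3]
Put $V_x=\{|\zeta_x|<c\eps\}$. We fix $c\le c_0$ so small that
$V_x\subset\{|\zeta_{x'}|<c_0\eps\}$ whenever $x'\in V_x$. We then take $\eps_0$ so
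small that Lemma~2.6 applies to all $\phi_g$, with both radii $c$ and $c_0$.

Let $U$ be a component of $f^{-1}(V_x)$. The lemma with radius $c_0$, applied at any
point of $U$, shows that $U$ is relatively compact in $\bB$. So $f:U\to V_x$ is
proper, hence surjective. Choose $g_U\in\bG$ with $g_U(0)\in U\cap f^{-1}(x)$. Then
$g_U^{-1}(U)$ is the component described by the lemma for $\phi_{g_U}$ and the
radius $c$. This gives the bounds on the diameter and the degree. Finally, $f(\bB)$
contains every $V_x$ that it meets, so it is open and closed in $X$.
\end{proof}

\section{Bergman bundles and their curvature tensor}

\subsec{3.A. Construction and curvature estimate}

Let $\alpha$ be a smooth real $(1,1)$-form on $X$ and let $k\ge1$. We use the map
$f$ of Section~2 with
\[
\eps=\eps_0\,k^{-1/3}\quad\text{if }d\alpha\ne0,\qquad
\eps=\eps_0\quad\text{if }d\alpha=0,
\]
where $\eps_0$ is small enough. Constants below do not depend on $k$, on the point
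$x\in X$, or on the component $U$. By (2.5) we have $\|k\,f^*d\alpha\|_{1/2}\le C$.
Corollary~1.5 provides a smooth weight $\varphi$ on $\bB$ such that
\begin{equation}\tag{3.1}
\|k\,f^*\alpha-\ddbar\varphi\|_{1/2}\le C .
\end{equation}
We define the Bergman direct image sheaf $\cE$ on $X$ by
\[
\cE(W)=\Big\{u\in\cO(f^{-1}(W))\,;\
\int_{f^{-1}(W')}|u|^2e^{-\varphi}\beta^n<\infty\ \text{ for all }W'\Subset W\Big\}.
\]
In particular, $\cE(X)$ is the Bergman space of $\bB$ for the measure
$e^{-\varphi}\beta^n$.

\begin{claim}{3.2. Theorem}
The sheaf $\cE$ is the sheaf of sections of a holomorphic Hilbert bundle $E$, which
carries a hermitian metric $h$ with
$\|i\Theta_{E,h}-k\alpha\otimes\Id\|\le C\eps^{-2}$.
\end{claim}

\begin{proof}
\emph{Local weights.} If $d\alpha=0$, let $\psi_x$ be a potential of $\alpha$ on the
chart $\zeta_x$. Otherwise, let $\psi_x$ be the hermitian form in $\zeta_x$ such
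that $\ddbar\psi_x=\alpha$ at $x$. We use the rescaled coordinates
$y=\zeta_x/\eps$. The form $k(\alpha-\ddbar\psi_x)$ is zero in the first case, and
has coefficients $O(k\eps^3)$ in the second. In both cases,
\begin{equation}\tag{3.3}
k(\alpha-\ddbar\psi_x)\ \text{ is bounded with all its $y$-derivatives on
fixed balls }|y|\le C .
\end{equation}
Recall a consequence of the Poincar\'e and Dolbeault lemmas with estimates. If $w$
is a real function on a ball and $\ddbar w$ is bounded in $C^s$, $s\notin\bN$, then on
a smaller ball $w$ is the sum of a pluriharmonic function and of a function bounded
in $C^{s+1}$.

Let $U$ be a component of $f^{-1}(V_x)$. By (3.1) and (3.3), this fact applies to
$(\varphi-k\psi_x\circ f)\circ g_U$ on $D_{1/2}$. We get $\ell_U\in\cO(U)$ such that
\[
|\varphi-k\psi_x\circ f-2\Re\ell_U|\le C\quad\text{on }U .
\]

\smallskip\noindent\emph{Local trivializations.}
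Put $V'_x=\{|y|<c'\}$ and $V''_x=\{|y|<c'/2\}$. Let $b_{U,i}$ be the functions of
Lemma~2.6, transported to $U$ by $g_U$. For $W\subset V'_x$ and
$u\in\cO(f^{-1}(W))$, write
\[
u_{|U}=e^{\ell_U}\sum_i(u_{U,i}\circ f)\,b_{U,i},\qquad
\tau_xu=(u_{U,i})_{U,i},
\]
and put
\[
N_x(u,W)^2=\int_{f^{-1}(W)}|u|^2e^{-\varphi+k\psi_x\circ f}\beta^n .
\]
Let $W'\Subset W$. Lemma~2.6 and the mean value inequality give
\begin{gather*}
\int_W\|\tau_xu\|^2_{\ell^2}\,d\lambda(y)\le C\,N_x(u,W)^2,\\
N_x(u,W')^2\le C\sum_{U,i}\sup_{W'}|u_{U,i}|^2
\le C\int_W\|\tau_xu\|^2_{\ell^2}\,d\lambda(y).
\end{gather*}
Consequently
\begin{equation}\tag{3.4}
\sup_{W'}\|\tau_xu\|_{\ell^2}\le C\,N_x(u,W),\qquad
N_x(u,W')\le C\sup_W\|\tau_xu\|_{\ell^2},
\end{equation}
where $C$ depends only on a lower bound for the distance from $W'$ to $\partial W$ in
the coordinates~$y$. Thus $\tau_x$ is an isomorphism from $\cE_{|V'_x}$ onto the sheaf
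of holomorphic maps with values in the $\ell^2$ space of the index set $\{(U,i)\}$.

\smallskip\noindent\emph{Transition maps.}
Suppose that $V'_x\cap V'_{x'}\ne\emptyset$. By (3.3), we can write
$k(\psi_x-\psi_{x'})=2\Re\ell+w$ on $V_x$, with $\ell$ holomorphic and $w$ bounded in
$C^2$ in the coordinates $y$. The norms $N_x(u,W)$ and $N_{x'}(e^{\ell}u,W)$ are then
uniformly equivalent. By (3.4), the $\cO$-linear map
\[
T_{xx'}=e^\ell\,\tau_{x'}\tau_x^{-1}
\]
and its inverse are continuous for locally uniform convergence. Evaluating $T_{xx'}$
on constant sections gives a locally bounded, weakly holomorphic function with values
in bounded operators. This function is therefore holomorphic in norm, and it
represents $T_{xx'}$ by linearity and continuity. By (3.4) and Cauchy's inequalities,
$T_{xx'}^{\pm1}$ are uniformly bounded on $V''_x\cap V''_{x'}$, together with their
$y$-derivatives.

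Hence $\cE=\cO(E)$ for a locally trivial holomorphic bundle $E$ with separable Hilbert
fibers. Its rank is constant. If it were finite, $f$ would be proper and $\bB$ would be
compact. So the fiber is $\ell^2$.

\smallskip\noindent\emph{The metric.}
Choose points $x_j$ such that the $V''_{x_j}$ have bounded overlap and carry a
subordinate partition of unity $(\chi_j)$ with bounded $y$-derivatives. A maximal set of
points at mutual distance at least a small fixed multiple of $\eps$ will do. Define
\[
|u|_h^2=\sum_j\chi_j\,e^{-k\psi_{x_j}}\|\tau_{x_j}u\|^2_{\ell^2}.
\]
Fix $x\in X$, and let $w_j$ be the function $w$ attached to the pair $(x,x_j)$. On
$V''_x$ we have
\[
|u|_h^2=e^{-k\psi_x}\langle\widetilde h\,\tau_xu,\tau_xu\rangle,\qquad
\widetilde h=\sum_j\chi_j\,e^{w_j}\,T_{xx_j}^*T_{xx_j}.
\]
The operators $\widetilde h^{\pm1}$ are uniformly bounded, with their $y$-derivatives of
order at most $2$. In the trivialization $\tau_x$,
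\[
i\Theta_{E,h}=k\,\ddbar\psi_x\otimes\Id
+i\,\dbar(\widetilde h^{-1}\partial\widetilde h).
\]
At the point $x$, the first term equals $k\alpha\otimes\Id$. The second is bounded in the
coordinates $y$, so it is $O(\eps^{-2})$ with respect to $\omega$.
\end{proof}

This proves the upper bounds in Theorem~0.2 (a) and (b). For $\alpha=\omega$, it defines
the bundles $(E_k,h_k)$ and proves Theorem~0.1~(c), as well as the first assertion
of~0.1~(b).

\subsec{3.B. Optimality of the estimates}

\begin{claim}{3.5. Lemma}
For every smooth real $(1,1)$-form $\alpha$ and every smooth map $\sigma:S^2\to X$,
\[
\Big|\exp\Big(i\int_{S^2}\sigma^*\alpha\Big)-1\Big|
\le\Delta(\alpha)\,\operatorname{area}(\sigma).
\]
\end{claim}

\begin{proof}
Let $(E,h)$ be a hermitian holomorphic Hilbert bundle, and write
$\Theta_{E,h}=-i\alpha\otimes\Id+\Theta'$. Parametrize $S^2$ by the square $[0,1]^2$, whose
boundary is collapsed to a point. Let $\Pi(s,t)$ be the parallel transport along the path
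$\sigma(\cdot,t)$ up to time $s$, and put $\Pi(t)=\Pi(1,t)$. These operators are unitary,
$\Pi(0)=\Pi(1)=\Id$, and
\[
\Pi(t)^{-1}\Pi'(t)=\int_0^1\Pi(s,t)^{-1}\,
\Theta_{E,h}(\partial_s\sigma,\partial_t\sigma)\,\Pi(s,t)\,ds .
\]
Let $a(t)$ be the integral of $\sigma^*\alpha$ over $[0,1]\times[0,t]$. The derivative of
$e^{ia(t)}\Pi(t)$ has norm at most
$\|\Theta'\|\int_0^1|\partial_s\sigma\wedge\partial_t\sigma|\,ds$. Integrate in $t$ and take
the infimum over $(E,h)$.
\end{proof}

\begin{proof}[End of the proof of Theorem 0.2]
(a) Choose a real $3$-dimensional coordinate ball in $X$ on which $d\alpha$ restricts to a
volume form. Its concentric spheres $\Sigma_r$ have area $O(r^2)$. By Stokes' formula,
$\int_{\Sigma_r}\alpha=ar^3+O(r^4)$ with $a\ne0$. For $k$ large, there is thus
$r\le Ck^{-1/3}$ such that $k\int_{\Sigma_r}\alpha=\pm\pi$. Lemma~3.5 gives
$2\le Ck^{-2/3}\Delta(k\alpha)$.

(b) Apply Lemma~3.5 to a fixed sphere with nonzero period, and to the values of $k$ for
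which $k\int\sigma^*\alpha\in\pi+2\pi\bZ$.

(c) By the Hurewicz theorem, the pull-back of $\alpha$ to the universal cover is equal to
$da$ for a real $1$-form $a$. The unitary connection $d-ika$ defines a holomorphic line
bundle with curvature form $k\,da$. Over a small ball of $X$ where $\alpha=\ddbar\psi$, this
line bundle has on each sheet a holomorphic frame of squared norm $e^{-k\psi}$. Its $\ell^2$
direct image, tensored with $\ell^2$, is therefore a holomorphic Hilbert bundle with
curvature form $k\alpha\otimes\Id$.
\end{proof}

\section{Vanishing theorem and embedding into a Grassmannian}

We write $E\ge\Lambda$ if $E$ is a hermitian holomorphic Hilbert bundle such that
$i\Theta_E\ge\Lambda\,\omega\otimes\Id$ in the sense of Nakano. By Theorem~0.1~(c), we have
$E_k\ge k/2$ for $k$ large. The two propositions of this section therefore complete the
proof of Theorem~0.1.

The Bochner--Kodaira--Nakano identity with torsion [Dem86] is a local computation in which
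the rank plays no role. If $E\ge\Lambda\ge0$, it gives, for smooth $E$-valued $(0,q)$-forms
with $q\ge1$,
\begin{equation}\tag{4.1}
\|\dbar u\|^2+\|\dbar^*u\|^2\ge(\Lambda-C)\|u\|^2 .
\end{equation}
Here the norms are $L^2$ norms, and $C$ depends only on $(X,\omega)$.

\begin{claim}{4.2. Proposition}
For every coherent sheaf $\cF$ on $X$ there is $\Lambda(\cF)$ such that
$H^q(X,\cO(E)\otimes_\cO\cF)=0$ for all $q\ge1$ whenever $E\ge\Lambda(\cF)$.
\end{claim}

\begin{proof}
The sheaf $\cF$ need not have a global locally free resolution. We use instead a theorem of
Block [Blo10], see also [BSW23, \S5 and \S6]. There are a smooth graded vector bundle
$L^\bullet$ of finite rank and an operator $\cD$ of total degree $1$ on the sheaf
$\cA^{0,\bullet}(L^\bullet)$ of smooth forms, with the following properties. The operator
$\cD$ satisfies $\cD^2=0$ and the Leibniz rule for $\dbar$, and its only cohomology sheaf is
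$\cF$, in degree $0$. Moreover, any such operator is locally conjugate, by an
$\cA^{0,\bullet}$-linear automorphism of degree $0$, to $\dbar+v$, where $(L^\bullet,v)$ is a
complex of holomorphic vector bundles.

We may assume that $L^r=0$ for $r>0$. Indeed, if the top degree $r$ is positive, the
component $L^{r-1}\to L^r$ of $\cD$ is surjective by the local description. Let $L'$ be a
smooth complement to its kernel. Then $\cA^{0,\bullet}(L')\oplus\cD\cA^{0,\bullet}(L')$ is an
acyclic submodule. The quotient is of the same type, with $L^r$ removed and $L^{r-1}$
replaced by $L^{r-1}/L'$.

Let $\cD_E$ be the induced operator on forms with values in $L^\bullet\otimes E$. Let $\cL^q$
be the fine sheaf of such forms $u$, of total degree $q$, with $u$ and $\cD_Eu$ in $L^2_\loc$.
The local $L^2$ Dolbeault lemma holds for $\ell^2$-valued forms, since it can be applied to
each coordinate. Hence $\cL^\bullet$ is locally quasi-isomorphic to
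$\cO(E)\otimes\cO(L^\bullet)$. On a Stein open set $V$ we have
$\cO(V,\ell^2)=\cO(V)\widehat\otimes\,\ell^2$, and the functor $\widehat\otimes\,\ell^2$
preserves exact sequences of nuclear Fr\'echet spaces [Gro55]. Thus the only cohomology sheaf
of $\cL^\bullet$ is $\cO(E)\otimes\cF$, in degree $0$, and
\[
H^q(X,\cO(E)\otimes\cF)=H^q(\Gamma(X,\cL^\bullet),\cD_E).
\]

Fix a metric on $L^\bullet$. In a local unitary frame of $L^\bullet$, the operator $\cD_E$
differs from $\dbar_E$ by an operator of order zero whose norm is bounded independently of
$E$. If $u$ has total degree $q\ge1$, all its components have positive degree as forms,
because $L^r=0$ for $r>0$. Apply (4.1) to the components of $\chi_ju$, where $\sum\chi_j^2=1$
is a fixed partition of unity. We get
\[
(\Lambda-C)\|u\|^2\le C_\cF\big(\|\cD_Eu\|^2+\|\cD_E^*u\|^2+\|u\|^2\big).
\]
For $\Lambda$ large, the last term is absorbed by the left hand side. By Friedrichs' lemma,
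the inequality extends to the intersection of the domains of $\cD_E$ and $\cD_E^*$. The usual
Hilbert space argument [Hor66] then shows that every $\cD_E$-closed form of degree $q$ is
exact.
\end{proof}

\begin{claim}{4.3. Proposition}
There is $\Lambda_0$ such that, if $E\ge\Lambda_0$, the space $\bH=H^0(X,E)$ generates the
$1$-jets of $E$ simultaneously at any two distinct points. The map
$x\mapsto\Sigma_x=\{u\in\bH\,;\,u(x)=0\}$ is then a holomorphic embedding of $X$ into the
Grassmannian of $\bH$, and $E_x\simeq\bH/\Sigma_x$ holomorphically in $x$.
\end{claim}

\begin{proof}
Let $x\ne x'$. Let $\chi$ be a fixed cut-off function on $\bC^n$, with small support and equal
to $1$ near $0$. For $0\le t\le1$, put
\[
\Psi_t=(n+1)\sum_{p\in\{x,x'\}}\chi(\zeta_p)\log(|\zeta_p|^2+t).
\]
Then $\ddbar\Psi_t\ge-C\omega$, with $C$ independent of $x$, $x'$ and $t$. Choose a smooth
section $u_0$ of $E$ that is holomorphic near $x$ and $x'$ and has prescribed $1$-jets there.
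For $\Lambda_0$ large and $t>0$, we apply (4.1) to the metric of $E$ multiplied by
$e^{-\Psi_t}$. This gives $u_t$ with $\dbar u_t=\dbar u_0$ and
\[
\int_X|u_t|^2e^{-\Psi_t}\omega^n\le\int_X|\dbar u_0|^2e^{-\Psi_0}\omega^n<\infty .
\]
A weak limit $u$ as $t\to0$ satisfies $\dbar u=\dbar u_0$ and
$\int_X|u|^2e^{-\Psi_0}\omega^n<\infty$. It is holomorphic near $x$ and $x'$, so it vanishes to
order $2$ at these points. Thus $u_0-u\in\bH$ has the prescribed jets.

In a local trivialization near $x_0$, the evaluation maps $\ev_x:\bH\to\ell^2$ form a
holomorphic family of surjective bounded operators. Put $\Sigma=\Sigma_{x_0}$. For $x$ near
$x_0$, the space $\Sigma_x$ is the graph of
\[
-(\ev_{x|\Sigma^\perp})^{-1}\circ\ev_{x|\Sigma}\in\operatorname{Hom}(\Sigma,\Sigma^\perp).
\]
This is a holomorphic function of $x$ in the standard chart of the Grassmannian, and $\ev$
identifies the quotient bundle with $E$. The derivative at $x_0$ along a tangent vector $v$ is
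the operator $u\mapsto-(\ev_{x_0|\Sigma^\perp})^{-1}\partial_vu(x_0)$. It is nonzero for $v\ne0$,
because $\bH$ generates $1$-jets. The map is injective because $\bH$ separates points, and it is
an embedding because $X$ is compact.
\end{proof}

\begin{rem}{4.4. Remark}
The dependence of $k_0$ on $\cF$ in Theorem~0.1~(a) cannot be removed. Suppose that $X$ has an
ample line bundle $A$, and let $E$ be any holomorphic Hilbert bundle on $X$. For $m$ large,
Proposition~4.3 gives a nonzero section $s$ of $E^*\otimes K_X\otimes A^m$. The linear form
$u\mapsto\int_Xs\cdot u$ on $(0,n)$-forms with values in $E\otimes A^{-m}$ is nonzero, and it
vanishes on $\dbar$-exact forms. Hence $H^n(X,E\otimes A^{-m})\ne0$.

On the other hand, for arbitrary $X$, the full direct image $f_*\cO_\bB$ is locally isomorphic to
$\cO^\bN$ by Lemma~2.6. It is thus a locally trivial bundle with Fr\'echet fibers. The preimages
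of small balls of $X$ are Stein, so $R^qf_*f^*\cF=0$ for $q\ge1$, and a local presentation of
$\cF$ shows that $f_*f^*\cF=f_*\cO_\bB\otimes\cF$. Cartan's theorem~B then gives
\[
H^q(X,f_*\cO_\bB\otimes\cF)=H^q(\bB,f^*\cF)=0
\]
for every coherent sheaf $\cF$ and every $q\ge1$.
\end{rem}

\end{document}
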